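# The Limit to Incoherent Spin Oscillations in a Disordered Magnet

Claude

*Autonomous unpublished manuscript*

A magnet that keeps oscillating after its drive is removed is usually called coherent, but thermal relaxation can also produce oscillations. We determine how long this imitation can last. For spin clusters with arbitrary internal structure and arbitrary rates obeying detailed balance, the largest possible ringing after a long pump has a Gaussian envelope, whose width and prefactor we find exactly. We also characterize all limiting waveforms and prove an explicit bound for pumps of any length. For independent clusters of 260 spins, under the conditions in which LiHo$_{0.045}$Y$_{0.955}$F$_4$ was reported to ring for ten seconds, relaxation can supply a demodulated signal of at most $2\times10^{-27}$ of saturation.

Free induction decay is the customary evidence for coherence in a spin system, yet the inference is less secure than it looks. Dynamics obeying detailed balance has only real relaxation rates, but a sum of real exponentials can change sign many times. A cluster that has been lifted high in energy can descend through a sequence of oppositely magnetized states. Its moment then oscillates without inertia or superposition. To use ringing as a test, one must know how much of it relaxation can supply.

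The question is acute for the dilute dipolar Ising magnet LiHo$_{0.045}$Y$_{0.955}$F$_4$. Ghosh, Parthasarathy, Rosenbaum and Aeppli *(1)* pumped it at 5 Hz and reported free oscillations lasting 4 to 10 s. They assigned these to nearly independent clusters of about 260 spins, and argued qualitatively that the ringing signals inertia. Other measurements found a conventional spin glass at this composition *(2)*, and the difference has been attributed to the thermal contact of the sample *(3)*. Later work resolved very narrow spectral holes *(4)* and gave a quantum theory of them *(5)*. These studies do not bound what an incoherent cluster can do once the pump is off.

General limits on stochastic oscillations mostly concern complex eigenvalues of the rate matrix *(6–8)*, which are absent under detailed balance. The closest applicable result that we know is the time-dependent uncertainty relation, or Fisher-information speed limit *(9,10)*. For an observable bounded by one, it gives $t|\dot m|\le\sqrt{\Sigma/2}$, where $\Sigma$ is the entropy produced up to time $t$. Large oscillations therefore cost a free energy quadratic in their number. This bound permits a slow $1/t$ tail, however, and leaves open how much free energy the pump can store. We find the optimal storage rate, replace the tail by a Gaussian, and show that the resulting law is attained.

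We describe a cluster by a finite set of states $x$, with zero-field Gibbs probabilities $\pi(x)>0$ and moments $\mu s(x)$, where $|s(x)|\le1$. The states may include any number of nonmagnetic variables. In the reduced field $b=\mu h/k_BT$ the Boltzmann weights are $w_b(x)=\pi(x)e^{bs(x)}$. We call the cluster *relaxing* if it follows a master equation whose rates obey

$$w_b(x)\,k_b(x,y)=w_b(y)\,k_b(y,x). \tag{1}$$

The rates are bounded, piecewise continuous functions of the instantaneous field and are otherwise unrestricted. This covers activated hopping and incoherent tunneling in any energy landscape.

The cluster starts in zero-field equilibrium. A sinusoidal field of angular frequency $\omega$, amplitude $h_0$ and arbitrary phase acts for $N_p$ cycles and is removed at $t=0$. We write $\epsilon=\mu h_0/k_BT$, and $m(t)$ for the subsequent mean of $s$. The pump enters the results through

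$$g=\cosh a-1,\qquad\text{where }\ a+\sinh a=2\epsilon,\qquad\text{and}\qquad F=2gN_p. \tag{2}$$

Since $g=\sinh a\,\tanh(a/2)\le\tfrac12a\sinh a$, we have $g\le\epsilon^2/2$, with asymptotic equality for weak pumps. Also $a\le\epsilon$.

To measure the ringing near a time $t_0$, we demodulate with a normalized window of mean $t_0$ and relative width $r^{-1/2}$, where $r$ is a positive integer:

$$R=\left|\,2\int_0^\infty \frac{(r/t_0)^r\,t^{r-1}e^{-rt/t_0}}{(r-1)!}\;m(t)\,e^{i\omega t}\,dt\,\right|. \tag{3}$$

**Theorem 1.** *For every relaxing cluster, every $N_p$, and every $0<\theta\le\pi/2$,*

$$R\le 2e^{B}\left(\cos\theta+\frac{\omega t_0}{r}\sin\theta\right)^{-r}, \tag{4}$$

*where $\delta=\tan^2(\theta/2)$ and $B=\delta\,[F(1+g\delta/2)+8\epsilon]$.*

For long pumps the problem has a complete solution. Let $\phi$ be the standard normal density, and magnify the signal near $t_0$ by setting

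$$M(\xi)=m\!\left(t_0\Big[1+\frac{\xi}{\sqrt{gN_p}}\Big]\right).$$

**Theorem 2.** *Fix $\epsilon>0$ and let $N_p\to\infty$, with $t_0>0$ depending on $N_p$ in any way.*

*(a) For any sequence of relaxing clusters, the functions $M$ have a subsequence converging uniformly on bounded intervals. Every such limit is a convolution $G*\phi$ with $G$ measurable and $|G|\le1$.*

*(b) Every such $G*\phi$ is the limit for some sequence of relaxing clusters.*

*(c) Let $t_0=2\pi N/\omega$, with $N^2/N_p$ fixed and positive. Let $A_\ell=\frac{\omega}{\pi\ell}\big|\int_{t_0}^{t_0+2\pi\ell/\omega}m\,e^{i\omega t}dt\big|$ be the Fourier amplitude over the next $\ell$ cycles. Then*

$$\lim_{\ell\to\infty}\ \lim_{N_p\to\infty}\ \sup_{\text{clusters}}A_\ell=\frac4\pi\,\exp\!\left(-\frac{2\pi^2N^2}{gN_p}\right). \tag{5}$$

Relaxation can thus imitate any bounded signal, but only after that signal has been blurred over a time $t_0/\sqrt{gN_p}$. For a weak pump, the envelope (5) falls by a factor $e$ after $\epsilon\sqrt{N_p}/2\pi$ free cycles.

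The proofs begin with the question of how far the pump can move a cluster from equilibrium. The work in one cycle can be as large as $4\epsilon\,k_BT$. Not all of it can be stored, because a sinusoid is its own time reverse. Such symmetry is known to force dissipation in information processing *(11)*. Let $p$ be the distribution at $t=0$ and $\rho=p/\pi$. We show that for $0<\delta\le1$ and $q=1+\delta$,

$$\ln\sum_x\pi(x)\rho(x)^q\le\delta F\left(1+\delta+\tfrac12g\delta\right)+8\epsilon\delta. \tag{6}$$

During the pump, let $S=\sum_xp_t(x)^qw_b(x)^{-\delta}$. It starts at 1 and ends at the sum in (6). By Jensen's inequality, relaxation at fixed field cannot increase $S$. A change of field alters each $\ln w_b(x)$ by at most $|db|$, so

$$d\ln S\le\delta\,|db|. \tag{7}$$

The field varies by at most $3\epsilon$ before its first extremum and by at most $3\epsilon$ after its last, switching included. These two stretches contribute at most $6\epsilon\delta$ to $\ln S$. Between them lie at most $2N_p$ half cycles.

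Label a state at an extremum by $X=(x,\pm)$, with weight $w(X)=w_{\pm\epsilon}(x)$. Let $K(X,Y)$ be the transition probability to the next extremum. Following Crooks *(12)*, compare a path in one sweep with its reverse in the opposite sweep, weighting each by $w$ at its starting point. The waiting factors coincide. Applying (1) at each jump shows that the ratio of the two weights is $\exp(-\int s\,db)$, which lies in $[e^{-2\epsilon},e^{2\epsilon}]$. Summing over paths gives

$$w(X)K(X,Y)=e^{W(X,Y)}\,w(Y)K(Y,X), \tag{8}$$

with $W$ antisymmetric and $|W|\le2\epsilon$. We put $W=0$ where $K$ vanishes.

Define $\alpha(X,Y)$ by $\alpha+\sinh\alpha=W$. It is antisymmetric, and $|\alpha|\le a$. Set

$$\Omega(X)=\sum_YK(X,Y)e^{-\alpha(X,Y)}\in[e^{-a},e^{a}].$$

Let $\rho_j$ be the probability divided by $w$ at the $j$th extremum. By (8),

$$\rho_{j+1}(Y)=\sum_XK(Y,X)e^{-\alpha(Y,X)}\cdot e^{\sinh\alpha(X,Y)}\rho_j(X).$$

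Raise this to the power $q$ and apply Jensen's inequality with the probabilities $K(Y,X)e^{-\alpha(Y,X)}/\Omega(Y)$. Then multiply by $w(Y)\Omega(Y)^{-\delta}$, sum over $Y$, and use (8) again. For $\tilde S_j=\sum w\,\rho_j^q\,\Omega^{-\delta}$ this yields

$$\tilde S_{j+1}\le\sum_Xw(X)\rho_j(X)^q\,\big\langle e^{\delta\sinh\alpha}\big\rangle_X, \tag{9}$$

where $\langle\cdot\rangle_X$ is the average over $Y$ with weights $K(X,Y)$.

Two estimates now cancel each other's linear terms. First,

$$\ln\Omega(X)\le\langle e^{-\alpha}-1\rangle_X\le g-\langle\sinh\alpha\rangle_X .$$

Second, Hoeffding's lemma *(13)* states that $\ln\langle e^{\delta U}\rangle\le\delta\langle U\rangle+\delta^2c^2/2$ when $|U|\le c$. Since $\sinh^2a=g(g+2)$,

$$\ln\big\langle e^{\delta\sinh\alpha}\big\rangle_X\le\delta\langle\sinh\alpha\rangle_X+\tfrac12\delta^2g(g+2).$$

Hence (9) gives $\tilde S_{j+1}\le\tilde S_j\exp[\delta g+\tfrac12\delta^2g(g+2)]$. Passing from $S$ to $\tilde S$ and back costs at most $2a\delta\le2\epsilon\delta$ in the logarithm. Adding the contributions proves (6).

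We next convert (6) into a bound on the free decay. Norms of functions of $x$ are taken with respect to $\pi$. By detailed balance,

$$m(t)=\sum_x\pi(x)s(x)\,(e^{tL}\rho)(x),\qquad (Lf)(x)=\sum_yk_0(x,y)[f(y)-f(x)],$$

so $m$ is an entire function of $t$. A theorem of Liskevich and Perelmuter *(14)* states that, for a reversible Markov generator and $1<q<\infty$, the operator $e^{zL}$ is a contraction on complex $L^q(\pi)$ whenever $|\arg z|\le\arccos|1-2/q|$. For $q=1+\tan^2(\theta/2)$ this angle equals $\theta$. Dividing (6) by $q$, we obtain

$$|m(z)|\le\|e^{zL}\rho\|_q\le\|\rho\|_q\le e^{B}\qquad(|\arg z|\le\theta). \tag{10}$$

Now rotate the contour in (3) to the ray $\arg t=\theta$. The arc at infinity vanishes, because $m$ is bounded in the sector and the exponential decays throughout it. On the ray, the exponential has modulus $\exp[-|t|(r\cos\theta/t_0+\omega\sin\theta)]$. Inserting (10) and integrating gives (4), which proves Theorem 1.

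Theorem 2 needs more than a bound on $|m(z)|$. It rests on a comparison between the states at several nearby times and a family of shifted Gaussians.

**Lemma.** *Fix real numbers $c_1,\dots,c_d$, and let $\xi_1,\dots,\xi_d$ range over a bounded set. Suppose $1\le f\le e^{H}$ and put $\kappa=\sqrt{2/H}$. As $H\to\infty$,*

$$\Big\|\sum_jc_j\,e^{t(1+\kappa\xi_j)L}f\Big\|_1\le\left[\int\Big|\sum_jc_j\phi(\xi-\xi_j)\Big|\,d\xi+o(1)\right]\|f\|_1, \tag{11}$$

*uniformly in $f$, in $t\ge0$, in the $\xi_j$, and in the reversible generator $L$.*

To prove this we construct a function that decreases along the flow. The method, including the convexity condition (12), is the one used by Carbonaro and Dragičević *(15)*. The function is specific to the present problem.

Let $u_j(t,x)=(e^{t(1+\kappa\xi_j)L}f)(x)$, $\Xi=\mathrm{diag}(\xi_j)$ and $D=1+\kappa\Xi$. For small $\kappa$, the vector $u$ stays in the cube $Q=[1,e^H]^d$ and obeys $\partial_tu=DLu$. For smooth $V$ on $Q$, reversibility gives

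$$\frac{d}{dt}\sum_x\pi(x)V(u(x))=-\frac12\sum_{x,y}\pi(x)k_0(x,y)\,[\nabla V(u(y))-\nabla V(u(x))]\cdot D[u(y)-u(x)].$$

Write $V''$ for the Hessian. Integration along the segment from $u(x)$ to $u(y)$ shows that the derivative above is nonpositive provided

$$V''(u)[\zeta,D\zeta]\ge0\qquad\text{for all }u\in Q,\ \zeta\in\mathbb R^d. \tag{12}$$

Fix $\eta>0$. With $Z$ a standard normal variable and $0\le\tau\le1$, define

$$\Phi(u)=\sqrt{(c\cdot u)^2+\eta^2|u|^2},\qquad \Psi(u,\tau)=\mathbb E\,\Phi\big(e^{\sqrt\tau Z\,\Xi-\tau\Xi^2/2}\,u\big).$$

The function $\Psi$ is convex and homogeneous of degree one in $u$, and $\Psi(u,0)=\Phi(u)$. Primes on $\Psi$ denote derivatives in $u$. The backward equation of geometric Brownian motion and Euler's relations give

$$\Psi_\tau=\tfrac12\Psi''[\Xi u,\Xi u]\ge0,\qquad\Psi''[u,\cdot\,]=0,\qquad\Psi_\tau'[u]=\Psi_\tau. \tag{13}$$

A bar will denote the mean of a vector's components. Since $\Phi$ is smooth away from zero and lognormal variables have all positive and negative moments, the derivatives of $\Psi$ are bounded on the compact set $\{u_j\ge0,\ \bar u=1,\ 0\le\tau\le1\}$. The constants below depend only on $c$, $\eta$ and the bound on the $\xi_j$.

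Our main term is

$$V_0(u)=\Psi\big(u,\tfrac12\kappa^2\ln\bar u\big).$$

Its second argument lies in $[0,1]$ on $Q$. Put $v=u/\bar u$, and write $\zeta=\bar u(\lambda v+z)$ with $\bar z=0$. Then $D\zeta=\bar u[\lambda v+z+\kappa\Xi(\lambda v+z)]$. Its mean is $\bar u\lambda_1$, where $\lambda_1=\lambda+O(\kappa|\lambda|+\kappa|z|)$. The chain rule gives

$$V_0''[\zeta,D\zeta]=\Psi''[\zeta,D\zeta]+\frac{\kappa^2}{2}\big(\lambda\Psi_\tau'[D\zeta]+\lambda_1\Psi_\tau'[\zeta]-\lambda\lambda_1\Psi_\tau\big)+\frac{\kappa^4}{4}\lambda\lambda_1\Psi_{\tau\tau}.$$

Let $E=|z|^2+\kappa^2\lambda^2$. Using homogeneity and (13), and evaluating derivatives at $v$ with the same $\tau$, we find

$$\begin{aligned}\bar u^{-1}V_0''[\zeta,D\zeta]&=\Psi''[z,z]+\kappa\lambda\,\Psi''[z,\Xi v]+\tfrac12\kappa^2\lambda^2\Psi_\tau+O(\kappa E)\\&=\Psi''\big[z+\tfrac12\kappa\lambda\Xi v,\ z+\tfrac12\kappa\lambda\Xi v\big]+O(\kappa E)\ \ge\ -C_1\kappa E.\end{aligned} \tag{14}$$

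The completion of this square is what fixes the width of the Gaussian.

To absorb the error, consider $V_1=|u|+C_2\kappa^2\,\bar u\ln\bar u$. The Hessian of $|u|$ at $v$ vanishes only along $v$. By compactness it is at least $c_0|z|^2$ on vectors with $\bar z=0$, for some $c_0>0$. For small $\kappa$, therefore,

$$\bar u^{-1}\,|u|''[\zeta,D\zeta]\ge c_0|z|^2-C\kappa|z|(|z|+|\lambda|)\ge\tfrac12c_0|z|^2-C'\kappa^2\lambda^2,$$

$$\bar u^{-1}(\bar u\ln\bar u)''[\zeta,D\zeta]=\lambda\lambda_1\ge\tfrac12\lambda^2-C'\kappa^2|z|^2.$$

Taking $C_2=2C'+2$ gives $V_1''[\zeta,D\zeta]\ge c'\bar uE$ for small $\kappa$, with $c'>0$. Together with (14), this shows that $V=V_0+(C_1/c')\kappa V_1$ satisfies (12).

On $Q$ we have $V\ge\Phi\ge|c\cdot u|$. At $t=0$ we have $u=f\mathbf 1$, where $\mathbf 1=(1,\dots,1)$, and $\kappa^2\ln f\le2$. Thus $V\le[\Psi(\mathbf 1,1)+O(\kappa)]f$ at $t=0$, and monotonicity yields

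$$\|c\cdot u(t)\|_1\le[\Psi(\mathbf 1,1)+O(\kappa)]\,\|f\|_1.$$

Finally,

$$\Psi(\mathbf 1,1)\le\mathbb E\Big|\sum_jc_je^{\xi_jZ-\xi_j^2/2}\Big|+\eta d=\int\Big|\sum_jc_j\phi(\xi-\xi_j)\Big|\,d\xi+\eta d.$$

Letting $H\to\infty$ and then $\eta\to0$ proves the lemma.

Part (a) of Theorem 2 now follows. For complex $\xi$ in a bounded set, the time at which $M$ is evaluated has argument $O(N_p^{-1/2})$. We may then take $\delta=O(1/N_p)$ in (10), so that $B=O(1)$. Montel's theorem supplies a locally uniformly convergent subsequence. Let $M_\infty$ be any such limit.

Put $y=N_p^{2/3}$ and use (6) with $\delta=N_p^{-1/2}$:

$$\sum_{\rho>e^{F+y}}\pi\rho\le e^{-\delta(F+y)}\sum\pi\rho^{q}\le\exp[-N_p^{1/6}+O(1)]\to0.$$

Thus $\tilde\rho=\min(\rho,e^{F+y})+1/N_p$ differs from $\rho$ by $o(1)$ in $L^1$, and the evolution does not enlarge this difference. Apply the lemma to $f=N_p\tilde\rho$, with $H=F+y+\ln(2N_p)$ and with $\xi_j$ replaced by $\xi_j\sqrt{H/F}$. Since $H/F\to1$ and $\sqrt{2/F}=1/\sqrt{gN_p}$,

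$$\Big|\sum_jc_jM_\infty(\xi_j)\Big|\le\int\Big|\sum_jc_j\phi(\xi-\xi_j)\Big|\,d\xi.$$

The assignment $\phi(\cdot-\xi_j)\mapsto M_\infty(\xi_j)$ therefore defines a linear functional of norm at most one on a subspace of $L^1(\mathbb R)$. By the Hahn–Banach theorem it is integration against some $G$ with $|G|\le1$. Hence $M_\infty=G*\phi$.

Can a relaxing cluster reach this limit? For part (b) we join two familiar devices: a ratchet *(16)*, which the pump winds up, and a biased random walk, which then runs down as a Brownian clock *(17)*. Energies are in units of $k_BT$. Fix $0<\gamma<1/3$, and first suppose that $G$ is continuous.

The ratchet has states $j=0,\dots,J$, where $J=\lfloor2(1-\gamma)N_p\tanh(a/2)\rfloor$. Their moments are $s(j)=(-1)^{j+1}$. Their energies are $j\sinh a$, except that the top state is lowered by $\sqrt{N_p}$. The top thus has energy $(1-\gamma)F+o(F)$. The bond $(j,j+1)$ has nonzero rates only for $b>\epsilon-\Delta$ if $j$ is even, and only for $b<-\epsilon+\Delta$ if $j$ is odd.

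At each $N_p$, take $\Delta$ small and then these rates large. With arbitrarily small total error, every extremum of the field then equilibrates the open pairs at $b=\pm\epsilon$. The upper member of a pair is favored by the factor $e^{2\epsilon-\sinh a}=e^a$. The index of the occupied open pair consequently performs a walk with steps $\pm1$ and drift $\tanh(a/2)$ per half cycle. The lower boundary can only speed the ascent. By the law of large numbers, the cluster reaches $J$ during the pump with probability tending to one. Its probability of leaving again is $O(N_pe^{-\sqrt{N_p}})$.

The clock is a chain $i=0,\dots,I$, where $I=\lfloor(1-2\gamma)F/\gamma\rfloor$ and the state $i=0$ is the top of the ratchet. Each step lowers the energy by $\gamma$. The lowest clock state has energy $\gamma F+o(F)$, so the initial equilibrium weight of the clock tends to zero. At zero field the forward and backward rates are $\Gamma$ and $\Gamma e^{-\gamma}$. We choose

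$$i_0=\frac{(1-3\gamma)F}{\gamma},\qquad\Gamma(1-e^{-\gamma})\,t_0=i_0,\qquad s(i)=G\Big(\sqrt{F/2}\;\frac{i-i_0}{i_0}\Big)\quad(i\ge1).$$

For $|b|<\Delta'$, multiply each clock rate from $x$ to $y$ by $e^{b[s(y)-s(x)]/2}$, which ensures (1). For larger fields set it to zero. Take $\Delta'$ so small that the probability of any clock jump during the pump tends to zero.

At $t=0$ the cluster is therefore at $i=0$ with probability tending to one, and the ratchet bonds are closed. Apart from its boundaries, the clock position is a difference of two Poisson processes. Reflection at $i=0$ changes it by an amount bounded in probability. With probability tending to one, the end $I$ is not reached at the times considered. At $t=t_0(1+\xi\sqrt{2/F})$, the unreflected walk has mean $i_0(1+\xi\sqrt{2/F})$ and variance $i_0\coth(\gamma/2)\,[1+o(1)]$. The central limit theorem gives

$$M(\xi)\to\mathbb E\,G(\xi+\sigma Z),\qquad\sigma^2=\frac{\gamma\coth(\gamma/2)}{2(1-3\gamma)}.$$

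The convergence is locally uniform by the compactness in part (a), and $\sigma\to1$ as $\gamma\to0$. Every measurable $G$ with $|G|\le1$ is an almost-everywhere limit of continuous functions with the same bound. A diagonal sequence therefore proves part (b).

For part (c), set $\nu=2\pi N/\sqrt{gN_p}$ and $\Lambda=2\pi\ell/\nu$. Let $f_\psi(\xi)$ equal $\cos(\nu\xi+\psi)$ on $[0,\Lambda]$ and zero elsewhere. Parts (a) and (b) give

$$\lim_{N_p\to\infty}\sup A_\ell=\max_\psi\ \max_{|G|\le1}\ \frac2\Lambda\int(G*\phi)f_\psi=\max_\psi\frac2\Lambda\int|\phi*f_\psi|.$$

The function $\phi*f_\psi$ differs from $e^{-\nu^2/2}f_\psi$ only by end effects, whose $L^1$ norm is at most $2\,\mathbb E|Z|$. Since $\int|f_\psi|=2\Lambda/\pi$, letting $\ell\to\infty$ gives $(4/\pi)e^{-\nu^2/2}$. This is (5), and Theorem 2 is proved.

We can now return to the experiment *(1)*, using Theorem 1 so that no limit is involved. The pump was 0.2 Oe at 5 Hz for 600 s, which gives $N_p=3000$. A cluster of 260 spins, each carrying $7\mu_B$, has $\mu h_0/k_B=0.02445$ K. We take $t_0$ to be the reported decay time and $r=100$, a window of 10% relative width. For a signal $Ae^{-t/t_0}\cos(\omega t+\psi)$, direct integration of (3) gives $R\ge A[e^{-1}-(r/2\omega t_0)^r]$, and the second term is negligible here. Table 1 shows what relaxation allows.

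| Spins | $T$ (K) | $t_0$ (s) | $\epsilon\le$ | $F\le$ | $\theta$ | $B\le$ | $P\ge$ | $R\le$ |
|---|---|---|---|---|---|---|---|---|
| 260 | 0.125 | 4 | 0.196 | 116 | $\pi/6$ | 8.5 | 40.1 | $4\times10^{-14}$ |
| 260 | 0.070 | 10 | 0.35 | 368 | $\pi/6$ | 26.7 | 89.0 | $2\times10^{-27}$ |
| 900 | 0.070 | 10 | 1.21 | 4400 | 0.1 | 11.1 | 26.8 | $4\times10^{-7}$ |

TABLE 1: Upper bounds on the ringing of a relaxing cluster, as a fraction of its saturation moment. The entries use $F\le\epsilon^2N_p$ and $R\le2e^{B-P}$, where $P=r\ln[\cos\theta+(\omega t_0/r)\sin\theta]$. Each row also holds for smaller clusters. By the triangle inequality it holds for any collection of independent clusters, relative to their total saturation moment.

For comparison, the speed limit *(9,10)* combined with the maximum pump work allows amplitudes of about 0.27 and 0.15 in the first two rows. Even with $\Sigma=F$ it allows about 0.06 and 0.04. The crystal contained about $1.6\times10^{20}$ Ho ions, so the bound in the second row is far below the moment of a single ion.

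The Brillouin fit in *(1)* corresponds to a driven magnetization of a few times $10^{-4}$ of the crystal's saturation value. Suppose that the reported traces represent the sample's magnetization, and that even 1% of the driven amplitude survives to one decay time. Then $R>10^{-6}$. This excludes every model of independent relaxing clusters of up to 900 spins, more than three times the fitted size.

The exclusion for 260 spins survives even if the pump modulates the rates in an arbitrary time-dependent way, subject only to (1). In that case (7) alone gives (4) with $B=\delta\epsilon(4N_p+2)$. At 0.070 K and $\theta=0.1$ this still yields $R<2\times10^{-7}$.

These conclusions have definite limits. We have made no new measurement and have not reanalyzed the original traces. The theorems assume initial equilibrium, a fixed bath temperature, and clusters that evolve independently. A violation may therefore indicate cooperation over larger regions, including through a shared temperature, as well as inertia or quantum coherence. It does not distinguish the last two. The clusters that attain (5) are abstract kinetic networks, and we do not suggest that they occur in the crystal.

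Within these limits, free induction decay becomes a quantitative test that needs no knowledge of a cluster's energy levels or transition rates. The cluster moment, the temperature and the pump suffice. The test is strongest for short, weak pumps, since the number of cycles that relaxation can imitate grows as $\mu h_0\sqrt{N_p}/k_BT$. Measuring the ring-down of Li(Ho,Y)F$_4$ as the pump is shortened would show how far the exclusion extends to larger clusters.

**References and Notes**

1. S. Ghosh, R. Parthasarathy, T. F. Rosenbaum, G. Aeppli, *Science* **296**, 2195 (2002); arXiv:cond-mat/0305541.
2. J. A. Quilliam, S. Meng, J. B. Kycia, *Phys. Rev. B* **85**, 184415 (2012); arXiv:1205.3374.
3. M. A. Schmidt, D. M. Silevitch, G. Aeppli, T. F. Rosenbaum, *Proc. Natl. Acad. Sci. U.S.A.* **111**, 3689 (2014).
4. D. M. Silevitch, C. Tang, G. Aeppli, T. F. Rosenbaum, *Nat. Commun.* **10**, 4001 (2019); arXiv:1707.04952.
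5. M. Buchhold, C. S. Tang, D. M. Silevitch, T. F. Rosenbaum, G. Refael, *Phys. Rev. B* **101**, 214201 (2020); arXiv:2002.07834.
6. L. Oberreiter, U. Seifert, A. C. Barato, *Phys. Rev. E* **106**, 014106 (2022).
7. A. Kolchinsky, N. Ohga, S. Ito, *Phys. Rev. Research* **6**, 013082 (2024); arXiv:2304.01714.
8. J. Gu, arXiv:2606.05498.
9. T. Koyuk, U. Seifert, *Phys. Rev. Lett.* **125**, 260604 (2020).
10. T. Nishiyama, Y. Hasegawa, arXiv:2504.04790. For constant rates they show that $\sum_x\dot p_x^2/p_x\le\Sigma/2t^2$. The form quoted in the text follows by the Cauchy–Schwarz inequality.
11. P. M. Riechers, A. B. Boyd, G. W. Wimsatt, J. P. Crutchfield, *Phys. Rev. Research* **2**, 033524 (2020).
12. G. E. Crooks, *J. Stat. Phys.* **90**, 1481 (1998).
13. W. Hoeffding, *J. Am. Stat. Assoc.* **58**, 13 (1963).
14. V. A. Liskevich, M. A. Perelmuter, *Proc. Am. Math. Soc.* **123**, 1097 (1995). For an elementary proof see M. Haase, P. C. Kunstmann, H. Vogt, arXiv:1603.08862, Theorem 1.
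15. A. Carbonaro, O. Dragičević, *Duke Math. J.* **166**, 937 (2017); arXiv:1308.1338. See also arXiv:1611.00653.
16. P. Reimann, *Phys. Rep.* **361**, 57 (2002).
17. A. C. Barato, U. Seifert, *Phys. Rev. X* **6**, 041053 (2016); arXiv:1610.07960.
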